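\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title[Strichartz estimates on generic tori]{Longer time scales for Strichartz estimates on generic rectangular tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng, Germain and Guth conjectured that on a generic rectangular torus, for $\frac{2(d+2)}{d}<p<6$, the unit time $L^p$ Strichartz estimate at frequency $N$ persists up to time $N^\theta$, where $\theta=\frac{dp}{2}-d-2$. We improve their exponent for every $d\geq2$ and every such $p$. We reach $\theta/2$ if $d\leq 4$, at least $\theta-2$ in the limit $p\to6$, and at least $\theta-1-\log_2 d$ at $p=4$. The conjecture itself remains open.
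\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strichartz estimates on tori}
Let $d\geq2$ and $\beta\in[1,2]^d$. After rescaling the sides, the Schr\"odinger flow on a rectangular torus becomes the following flow on $\T^d=\R^d/\Z^d$:
$$
e^{it\Delta_\beta}f(x)=\sum_{k\in\Z^d}\widehat f(k)e^{2\pi i(k\cdot x-tQ(k))},\qquad Q(k)=\beta_1k_1^2+\dots+\beta_dk_d^2 .
$$
Throughout, $\widehat f$ is supported in $[-N,N]^d$, and $A\preceq B$ means $A\leq C_\varepsilon N^\varepsilon B$ for all $\varepsilon>0$. Settling a problem that goes back to \cite{B}, Bourgain and Demeter \cite{BD} proved for every $\beta$ that
\begin{equation}\label{BD}
\|e^{it\Delta_\beta}f\|_{L^{p^*}([0,1]\times\T^d)}\preceq\|f\|_{L^2},\qquad p^*=\frac{2(d+2)}{d}.
\end{equation}
For $p>p^*$ this gives the optimal constant $N^{\frac d2-\frac{d+2}{p}}$ on the unit time interval.

\subsection{Generic tori and the conjecture}
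A property is \emph{generic} if it holds for almost every $\beta\in[1,2]^d$. One expects the unit time constant to remain valid for a long time when $\beta$ is generic. The problem is to find the largest $\vartheta$ such that, for all $T\geq1$,
\begin{equation}\label{main}
\|e^{it\Delta_\beta}f\|_{L^p([0,T]\times\T^d)}\preceq N^{\frac d2-\frac{d+2}{p}}\Big[1+\Big(\frac{T}{N^{\vartheta}}\Big)^{\frac1p}\Big]\|f\|_{L^2}.
\end{equation}
Deng, Germain and Guth \cite{DGG} showed that the answer is $2d-2$ for $p\geq6$. For smaller $p$, set
$$
\theta=\theta(p)=\frac d2(p-p^*)=\frac{dp}{2}-d-2 .
$$
The example $f=1$ forces $\vartheta\leq\theta$.

\begin{conj}[\cite{DGG}]\label{conj}
For generic $\beta$ and $p^*<p<6$, \eqref{main} holds with $\vartheta=\theta$.
\end{conj}

\subsection{Earlier results}
The main theorem of \cite{DGG} gives \eqref{main} in this range with
\begin{equation}\label{old}
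\vartheta_{\rm DGG}=\max\Big(\frac{2(d-1)}{4d+\theta},\frac{d-2}{2d-2}\Big)\,\theta<\Big(\frac12-\frac1{2d}\Big)\theta .
\end{equation}
We know of no later improvement for rectangular tori. For generic \emph{non-rectangular} tori with $d=2$, Deng, Germain, Guth and Rydin Myerson \cite{DGGM} obtained $\vartheta=\theta/3$. Long time estimates have recently been studied on waveguides \cite{DDMYY} and for quasi-periodic data \cite{I}.

\subsection{Obtained result: longer time scales}
Define
$$
c_d=\frac12-\frac{\max(d-4,0)}{4d^2-2d+8},\qquad \gamma_d=\min_{l\in\{0,\dots,d\}}\frac{d+l2^l}{1+2^l}.
$$
Thus $c_d=\frac12$ for $d\leq4$, and $c_d\geq\max(\frac{15}{31},\frac12-\frac1{4d})$ for all $d$. The choice $l=\lfloor\log_2d\rfloor$ shows that $\gamma_d\leq1+\log_2d$.

\begin{thm}\label{thmmain}
Let $d\geq2$. For generic $\beta$ and all $p^*<p<6$, the estimate \eqref{main} holds with each of the exponents
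$$
\vartheta_1=c_d\,\theta,\qquad \vartheta_2=\frac{2(d-2)\,\theta}{4d-4-\theta},\qquad
\vartheta_3=\frac{4(d-2)-2\gamma_d(6-p)}{8-p}\quad(\text{if }p\geq4).
$$
\end{thm}

The three exponents are obtained in Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} respectively. By \eqref{old}, $\vartheta_1>\vartheta_{\rm DGG}$ for every $d$ and $p$. The table compares some cases.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
 & \text{\cite{DGG}} & \text{Theorem \ref{thmmain}} & \text{Conjecture \ref{conj}}\\ \hline
d=2 & \frac{2(p-4)}{p+4} & \frac{p-4}{2} & p-4\\
d=3 & \frac{4(3p-10)}{3p+14} & \frac{3p-10}{4} & \frac{3p-10}{2}\\
d\geq4,\ p=4 & \frac{(d-2)^2}{2d-2} & \geq d-3-\log_2d & d-2\\
d\geq4,\ p\to6 & d-2 & 2d-4 & 2d-2
\end{array}
$$
For fixed $p$ and $d\to\infty$, the ratio $\vartheta_{\rm DGG}/\theta$ tends to $\frac12$, whereas
$$
\frac{\vartheta_2}{\theta}\to\frac{4}{10-p}>\frac12\quad(2<p<6),\qquad
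\frac{\vartheta_3}{\theta}\to\frac{8}{(p-2)(8-p)}\geq\frac89\quad(4\leq p<6).
$$
In particular the conjectured exponent is asymptotically correct at $p=4$. We do not, however, reach $\vartheta=\theta$ for any fixed $d$ and $p\in(p^*,6)$.

\subsection{Obtained result: lattice points in thin shells}
The exponent $\vartheta_3$ rests on the following count, proved in Section~\ref{sec4}.

\begin{thm}\label{thmshell}
For generic $\beta$ and all $\delta>0$,
$$
\sup_{E\in\R}\#\{k\in\Z^d\cap[-N,N]^d:\ |Q(k)-E|\leq\delta\}\preceq\delta N^{d-2}+N^{\gamma_d}.
$$
\end{thm}

The first term is the average size of the count, and square root cancellation would only give $N^{d/2}$ for the second. Such counts form the $L^1\to L^\infty$ case of the spectral projector problem on generic tori studied by Germain and Rydin Myerson \cite{GM}.

\subsection{Method}
As in \cite{B,DGG}, we estimate level sets by a Stein--Tomas argument. The main addition is to freeze some coordinates, and to run this argument in the others along the times at which the frozen flow returns to a given position. The frozen coordinates are controlled by the one-dimensional $L^6$ estimate. We freeze one coordinate in Section~\ref{sec2}. In Section~\ref{sec3} their number is chosen by a stopping time.

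Several other ingredients have precedents. Averages of the kernel over $\beta$ appear in \cite{DGG}, and its fourth moment is used in \cite{DGGM}. The divisor argument in Lemma~\ref{farey} is Bourgain's \cite{B}, and the reduction of a product kernel to a single factor follows Killip and Vi\c{s}an \cite{KV}. The stopping time is reminiscent of the decomposition of a random source into blocks \cite{NZ}. In Section~\ref{sec4} each new $\beta_i$ doubles a Lebesgue exponent, which is similar in spirit to the repeated squaring in the analysis of linear hashing \cite{ADMPT}.

\subsection{Notations}
We write $e(z)=e^{2\pi iz}$, and $\|z\|$ for the distance from $z$ to $\Z$. Implicit constants may depend on $d$, $p$ and $\beta$. The symbol $\E$ denotes the average over $\beta$. We take $N\geq4$ to be a power of two and $\|f\|_{L^2}=1$. The smooth even function $\chi$ satisfies $\one_{[-1,1]}\leq\chi\leq\one_{[-2,2]}$.

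For $I\subset\{1,\dots,d\}$ and $s\in\T^I$, let $S_I(s)$ be the Fourier multiplier with symbol $e(-\sum_{i\in I}s_ik_i^2)$. The subscript is dropped when $I=\{1,\dots,d\}$, so that $e^{it\Delta_\beta}=S(t\beta)$.

\section{Preliminaries}\label{sec1}

Besides \eqref{BD}, we quote two results of Bourgain \cite{B}. The first is
\begin{equation}\label{L6}
\Big\|\sum_{|k|\leq N}a_ke(kx-sk^2)\Big\|_{L^6_{s,x}(\T^2)}\preceq\|a\|_{\ell^2}.
\end{equation}
The second is the Weyl bound \cite[Lemma 3.18]{B} for $K(s,x)=\sum_k\chi(k/N)e(kx-sk^2)$: if $1\leq q\leq N$, $(a,q)=1$ and $|s-\frac aq|\leq\frac1{qN}$, then
\begin{equation}\label{weyl}
|K(s,x)|\lesssim\frac{N}{\sqrt q\,\big(1+N|s-\frac aq|^{1/2}\big)}.
\end{equation}

\subsection{Bounds on the fundamental solution}
Let
$$
\omega(s)=\max_{1\leq q\leq N}\big(qN^{-2}+\|qs\|\big)^{-1/2}.
$$
By \eqref{weyl} and Dirichlet's lemma, $|K(s,x)|\lesssim\omega(s)$ and $N^{1/2}\lesssim\omega\leq N$. The definition also shows that $\omega(s)\sim\omega(s')$ if $|s-s'|\leq N^{-2}$, and that
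\begin{equation}\label{arcs}
\omega(s)\geq y\quad\Longrightarrow\quad\|qs\|\leq y^{-2}\ \text{ for some }1\leq q\leq N^2y^{-2}.
\end{equation}

\begin{lem}\label{omega}
{\rm(i)} If $|s|\leq4/N$, then $\omega(s)\lesssim|s|^{-1/2}$.

{\rm(ii)} If $|t|\geq1/N$, then $\int_1^2\omega(bt)^4\,db\preceq N^2$.
\end{lem}

\begin{proof}
(i) If $q\leq N/8$ then $\|qs\|\geq|s|$. Otherwise $qN^{-2}\geq|s|/32$.

(ii) We may assume $t>0$. Suppose $\omega(bt)\geq y\geq2N^{1/2}$, and take $q$ as in \eqref{arcs}. Since $qbt>y^{-2}$, the integer $a$ closest to $qbt$ is nonzero, and so $1\leq a\leq4qt$. Each pair $(a,q)$ confines $b$ to an interval of length $2/(qty^2)$. Hence the set of such $b$ has measure at most $8N^2y^{-4}$. Integrate over $2N^{1/2}\leq y\leq N$.
\end{proof}

\subsection{Discrete times and level sets}
Let $M=4N^2$ and $G=(M^{-1}\Z)/\Z$. Until the end of Section~\ref{sec3}, $T$ is a power of two with $1\leq T\leq N^{2d}$. For integers $0\leq n<MT$, put
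$$
s_n=M^{-1}(\lfloor n\beta_1\rfloor,\dots,\lfloor n\beta_d\rfloor)\in G^d,\qquad u_n=S(s_n)f .
$$

\begin{lem}\label{discrete}
For $1\leq q<\infty$, the suprema over $f$ of $\int_0^T\|e^{it\Delta_\beta}f\|_{L^q}^q\,dt$ and of $\frac1M\sum_n\|u_n\|_{L^q}^q$ are comparable.
\end{lem}

\begin{proof}
For $n\leq Mt<n+1$ we have $t\beta=s_n+\eta/M$ with $\eta\in[0,3]^d$. For a multi-index $\alpha$, let $\widehat{f_\alpha}(k)=\prod_i(-2\pi\sqrt{-1}\,k_i^2/M)^{\alpha_i}\widehat f(k)$, so that $\|f_\alpha\|_{L^2}\leq2^{|\alpha|}$. Then
$$
S(t\beta)f=\sum_\alpha\frac{\eta^\alpha}{\alpha!}S(s_n)f_\alpha,\qquad S(s_n)f=\sum_\alpha\frac{(-\eta)^\alpha}{\alpha!}S(t\beta)f_\alpha .
$$
Apply the triangle inequality and $\sum_\alpha6^{|\alpha|}/\alpha!=e^{6d}$.
\end{proof}

We measure level sets of $|u_n|^2$ by the mass they carry:
$$
E_\lambda=\{(n,x):|u_n(x)|^2>\lambda\},\qquad\mu(\lambda)=\frac1M\sum_n\int_{\T^d}\one_{E_\lambda}|u_n|^2\,dx .
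$$
The \emph{mass} of a subset of $E_\lambda$ is defined in the same way. Note that $\mu\leq T$, that $\mu(\lambda)=0$ for $\lambda>(3N)^d$, and that
$$
\frac1M\sum_n\|u_n\|_{L^p}^p=\Big(\frac p2-1\Big)\int_0^\infty\lambda^{\frac p2-2}\mu(\lambda)\,d\lambda .
$$
To prove \eqref{main} with an exponent $\vartheta\in[0,\theta]$, it therefore suffices to take $T\sim N^\vartheta$ and show that
\begin{equation}\label{goal}
\lambda^{\frac p2-1}\mu(\lambda)=\lambda^{\frac\theta d+\frac2d}\mu(\lambda)\preceq N^\theta\qquad\text{for }1\leq\lambda\leq(3N)^d .
\end{equation}
Indeed, longer time intervals can be cut into pieces of length $T$. From now on $\lambda$ lies in the range of \eqref{goal}. By \eqref{BD} and Lemma~\ref{discrete},
\begin{equation}\label{mu0}
\mu(\lambda)\preceq T\lambda^{-2/d}.
\end{equation}

\subsection{A genericity condition}
In what follows, $J$ is the complement of $I$ in $\{1,\dots,d\}$. Let
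$$
\Omega_J(h)=\prod_{i\in J}\omega(h\beta_i/M),\qquad\Omega=\Omega_{\{1,\dots,d\}}.
$$
Let $H_\emptyset=\{h\in\Z:M/N\leq|h|<MT\}$ and, for $I\neq\emptyset$,
$$
H_I=\{h\in\Z:\ 0<|h|<MT,\ \ \|h\beta_i/M\|<1/M\text{ for all }i\in I\}.
$$

\begin{lem}\label{generic}
For generic $\beta$, and for all $N$, $T$ and $I$,
$$
\sum_{h\in H_I}\Omega_J(h)^4\preceq TN^{2-2|I|+2|J|}.
$$
\end{lem}

\begin{proof}
If $I\neq\emptyset$ and $h\in H_I$, the integer closest to $h\beta_i/M$ is nonzero for $i\in I$, so $|h|\geq M/4$. For such $h$, each condition $\|h\beta_i/M\|<1/M$ has probability $O(1/M)$. In all cases $|h|/M\geq1/N$. By independence and Lemma~\ref{omega}(ii), the expectation of the sum is $\preceq MT\cdot M^{-|I|}N^{2|J|}$. There are $O(\log N)$ values of $T$ for each dyadic $N$, so Markov's inequality and the Borel--Cantelli lemma conclude the proof.
\end{proof}

We fix such a $\beta$. Treating $|h|<M/N$ by Lemma~\ref{omega}(i), and recalling that $\Omega\leq N^d$, we get for all $y>0$
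\begin{equation}\label{count}
\#\{|h|<MT:\ \Omega(h)\geq y\}\preceq M\big(y^{-2/d}+TN^{2d}y^{-4}\big).
\end{equation}

\subsection{The Stein--Tomas argument}

\begin{lem}\label{TT}
Let $g\in L^2(\T^J)$ have frequencies in $[-N,N]^J$, and let $\rho=\|g\|_{L^2}^2>0$. For $n$ in a set $\cA\subset[0,MT)$, let $v_n=S_J(s_{n,J})g$, let $F_n\subset\{|v_n|^2>\lambda\}$, and let $m_n=\int_{F_n}|v_n|^2$. Then
\begin{align}
\Big(\sum_{n\in\cA}m_n\Big)^2&\leq\rho\sum_{n,n'\in\cA}\min\Big(\sqrt{m_nm_{n'}},\ \frac C\lambda m_nm_{n'}\Omega_J(n-n')\Big),\label{TT1}\\
\sum_{n\in\cA}m_n&\leq2\rho\,\max_{n\in\cA}\#\Big\{n'\in\cA:\ \Omega_J(n-n')\geq\frac{\lambda}{2C\rho}\Big\}.\label{TT2}
\end{align}
\end{lem}

\begin{proof}
Let $P$ be the multiplier with symbol $\prod_{i\in J}\chi(k_i/N)$, and let $w_n=\one_{F_n}v_n$. Since $\sum m_n=\langle g,\sum P^{1/2}S_J(-s_{n,J})w_n\rangle$, the Cauchy--Schwarz inequality gives
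$$
\Big(\sum m_n\Big)^2\leq\rho\sum_{n,n'}\big|\langle PS_J(s_{n,J}-s_{n',J})w_{n'},w_n\rangle\big|.
$$
The operator here has norm at most $1$ on $L^2$. Its kernel is $O(\Omega_J(n-n'))$, because $s_n-s_{n'}$ is within $1/M$ of $(n-n')\beta/M$ in each coordinate. As $\|w_n\|_{L^2}^2=m_n$ and $\|w_n\|_{L^1}\leq\lambda^{-1/2}m_n$, we obtain \eqref{TT1}.

The pairs with $\Omega_J(n-n')<\lambda/(2C\rho)$ contribute at most half of the left side of \eqref{TT1}. For the other pairs use $\sqrt{m_nm_{n'}}\leq\frac12(m_n+m_{n'})$. This gives \eqref{TT2}.
\end{proof}

With $g=f$, the bounds \eqref{TT2} and \eqref{count} yield
\begin{equation}\label{mu1}
\mu(\lambda)\preceq\lambda^{-2/d}+TN^{2d}\lambda^{-4}.
\end{equation}

\subsection{Freezing coordinates}
For $\sigma,x_I\in\T^I$, define the marginal density
$$
\rho_I(\sigma,x_I)=\int_{\T^J}|S_I(\sigma)f(x_I,x_J)|^2\,dx_J .
$$
It is unchanged if $S_J(s)$ is applied to $f$. For $\sigma\in G^I$, let $\cA_\sigma=\{n:s_{n,I}=\sigma\}$.

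\begin{lem}\label{freeze}
For every $I$,
\begin{equation}\label{marg}
\sum_{\sigma\in G^I}\int_{\T^I}\rho_I(\sigma,x_I)^3\,dx_I\preceq M^{|I|}.
\end{equation}
If $I\neq\emptyset$, then for all $\sigma\in G^I$, $x_I\in\T^I$ and $j\in\{1,2\}$, with $\rho=\rho_I(\sigma,x_I)$,
\begin{equation}\label{cond}
\sum_{n\in\cA_\sigma}\int_{\T^J}\one_{E_\lambda}|u_n|^2\,dx_J\preceq\rho\Big[1+TN^{2-2|I|}\Big(\frac{N^{|J|}\rho^2}{\lambda^2}\Big)^j\Big].
\end{equation}
\end{lem}

\begin{proof}
Applying \eqref{L6} one variable at a time, with Minkowski's inequality, shows that $\|S_I(\sigma)g\|_{L^6(\T^I\times\T^I)}\preceq\|g\|_{L^2(\T^I)}$ for $g$ with frequencies in $[-N,N]^I$. Write $f=\sum_{k_J}f_{k_J}(x_I)e(k_J\cdot x_J)$. Then $\rho_I=\sum_{k_J}|S_I(\sigma)f_{k_J}|^2$, so $\|\rho_I\|_{L^3(\T^I\times\T^I)}\preceq1$. Now $\rho_I^3$ is a trigonometric polynomial of degree at most $3N^2<M$ in each $\sigma_i$. Its average over $G^I$ therefore equals its integral over $\T^I$, which proves \eqref{marg}.

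For \eqref{cond}, apply \eqref{TT2} to $g=S_I(\sigma)f(x_I,\cdot)$ and $\cA=\cA_\sigma$, so that $v_n=u_n(x_I,\cdot)$. Distinct elements of $\cA_\sigma$ differ by an element of $H_I$. The cardinality in \eqref{TT2} is thus
$$
\lesssim1+(\rho/\lambda)^{2j}\sum_{h\in H_I}\Omega_J(h)^{2j}.
$$
For $j=2$ use Lemma~\ref{generic}. For $j=1$ use it together with $\Omega_J^2\lesssim N^{-|J|}\Omega_J^4$.
\end{proof}

\section{A first bound for $p^*<p<6$}\label{sec2}

\begin{thm}\label{thm1}
For generic $\beta$ and $p^*<p<6$, \eqref{main} holds with $\vartheta=c_d\theta$.
\end{thm}

\subsection{Major arcs in one variable}

\begin{lem}\label{farey}
For $w:G\to[0,\infty)$ and $y>0$,
$$
\sum_{\substack{\sigma,\sigma'\in G\\ \omega(\sigma-\sigma')\geq y}}w(\sigma)w(\sigma')\preceq N^2y^{-4}\Big(\sum_\sigma w(\sigma)\Big)^2+My^{-2}\sum_\sigma w(\sigma)^2 .
$$
\end{lem}

\begin{proof}
The claim is trivial unless $2\leq y\leq N$. Let $L=\lceil y^2/4\rceil\leq y^2/2$ and
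$$
\Psi(s)=\sum_{1\leq q\leq N^2y^{-2}}\Big|\frac1L\sum_{l=0}^{L-1}e(lqs)\Big|^2 .
$$
By \eqref{arcs}, $\Psi\gtrsim1$ wherever $\omega\geq y$. The frequencies of $\Psi$ lie in $(-M/2,M/2)$. We have $\widehat\Psi(0)\lesssim N^2y^{-4}$, and the divisor bound gives $0\leq\widehat\Psi(X)\preceq y^{-2}$ for $X\neq0$. Expand $\sum w(\sigma)w(\sigma')\Psi(\sigma-\sigma')$ in Fourier series and use Plancherel's theorem on $G$.
\end{proof}

\subsection{A level set estimate}

\begin{prop}\label{prop1}
With $\Lambda=\lambda N^{-d/2}$,
$$
\mu(\lambda)\preceq T^{1-\frac2d}\lambda^{-\frac2d}+TN^{d-1}\lambda^{-2}+\one_{d\geq5}\,T\Lambda^{-\frac{4d}{d-4}}.
$$
\end{prop}

\begin{proof}
\step{Step 1: removing large marginals.} For $I=\{i\}$ and $j=1$, the right side of \eqref{cond} is $\rho+TN^{d-1}\lambda^{-2}\rho^3$. Remove from $E_\lambda$ the points $(n,x)$ at which
$$
TN^{d-1}\rho_{\{i\}}(s_{n,i},x_i)^2>\lambda^2\quad\text{for some }i .
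$$
By \eqref{cond} and \eqref{marg}, these points have mass $\preceq TN^{d-1}\lambda^{-2}$.

Let $E'$ be the remaining set, and $m_n=\int\one_{E'}|u_n|^2\,dx\leq1$. Integrating \eqref{cond} over the remaining values of $x_i$ gives
\begin{equation}\label{bessel}
\sum_{n:\,s_{n,i}=\sigma}m_n\preceq1\qquad\text{for all $i$ and all }\sigma\in G .
\end{equation}

\step{Step 2: pigeonholing.} The indices with $m_n\leq N^{-3d}$ carry mass at most $TN^{-3d}\lesssim\lambda^{-2/d}$. So it is enough to bound $\cM=m\,\#W/M$, where $N^{-3d}\lesssim m\leq1$ and $W=\{n:m<m_n\leq2m\}$ is nonempty. By \eqref{TT1} with $g=f$,
$$
(\#W)^2\lesssim\sum_{n,n'\in W}\min\big(m^{-1},\lambda^{-1}\Omega(n-n')\big).
$$
Terms smaller than a small constant can be absorbed in the left side. Dyadic pigeonholing then gives $V$ with $1\lesssim V\leq m^{-1}$ and
\begin{equation}\label{edges}
(\#W)^2\preceq V\,\#\{(n,n')\in W^2:\ \Omega(n-n')\geq V\lambda\}.
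\end{equation}

\step{Step 3: two ways of counting pairs.} First, \eqref{count}, \eqref{edges} and $mV\leq1$ give
\begin{equation}\label{wayA}
\cM\preceq\lambda^{-2/d}+T(V\Lambda)^{-4}.
\end{equation}
Second, each pair in \eqref{edges} satisfies $\omega(s_{n,i}-s_{n',i})\gtrsim(V\lambda)^{1/d}$ for some $i$. Let $w(\sigma)=\#\{n\in W:s_{n,i}=\sigma\}$. We have $w\leq2T$, since $n\mapsto\lfloor n\beta_i\rfloor$ is injective with values in $[0,2MT)$. We also have $w\preceq m^{-1}$ by \eqref{bessel}. Lemma~\ref{farey} and \eqref{edges} now give
$$
(\#W)^2\preceq V(V\Lambda)^{-4/d}(\#W)^2+VM(V\lambda)^{-2/d}\min(T,m^{-1})\,\#W .
$$
Since $V^{1-2/d}\min(mT,1)\leq(VmT)^{1-2/d}\leq T^{1-2/d}$, it follows that
$$
1\preceq V(V\Lambda)^{-4/d}+T^{1-2/d}\lambda^{-2/d}\cM^{-1}.
$$

\step{Step 4: conclusion.} If the second term on the right is the larger one, we are done. Otherwise $\Lambda^4\preceq V^{d-4}$. For $d\geq5$, this and \eqref{wayA} give $\cM\preceq\lambda^{-2/d}+T\Lambda^{-4d/(d-4)}$. For $d\leq4$ it forces $\Lambda\preceq1$, and then \eqref{mu0} gives
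$$
\mu(\lambda)\preceq T\lambda^{-2/d}\Lambda^{-(2-2/d)}=TN^{d-1}\lambda^{-2}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Let $T\sim N^{c_d\theta}$ and $b=\theta/d<2-\frac2d$. Write $\lambda=RN^{d(1-c_d)}$, so that $T\lambda^b\sim R^bN^\theta$. Since $\lambda^b\lesssim N^\theta$, the bound \eqref{goal} follows from
\begin{equation}\label{goal1}
\lambda^{2/d}\mu(\lambda)\preceq1+TR^{-b}.
\end{equation}
For $R\leq1$ this is \eqref{mu0}. Let $R\geq1$, and note that $\Lambda=RN^{d(\frac12-c_d)}\geq R$.

If $R\leq N^{2c_d}$, we use Proposition~\ref{prop1} in the form
$$
\lambda^{2/d}\mu(\lambda)\preceq T^{1-\frac2d}+T\Lambda^{-(2-\frac2d)}+\one_{d\geq5}\,TN\Lambda^{-a},\qquad a=\frac{4d}{d-4}-\frac2d .
$$
The first term is acceptable because $R^b\leq N^{2c_db}\sim T^{2/d}$. The second is at most $TR^{-b}$. For $d\geq5$ the definition of $c_d$ says that $ad(\frac12-c_d)=1$, so the third term equals $TR^{-a}\leq TR^{-b}$.

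If $R\geq N^{2c_d}$, then $R^2\geq N$, and \eqref{mu1} gives
$$
\lambda^{2/d}\mu(\lambda)\preceq1+TN\Lambda^{-(4-\frac2d)}\leq1+TNR^{-2-b}\leq1+TR^{-b}.
$$
This proves \eqref{goal1}. \qed

\section{An improvement in higher dimensions}\label{sec3}

\begin{thm}\label{thm2}
For generic $\beta$ and $p^*<p<6$, \eqref{main} holds with $\vartheta=\frac{2(d-2)\theta}{4d-4-\theta}$.
\end{thm}

This exponent exceeds $\theta/2$ as soon as $\theta>4$. It comes from the next estimate. The corresponding bound in \cite[Section 5]{DGG} has $T$ in place of $T^{1/2}$ and requires $\lambda\gtrsim N^{d/2}$.

\begin{prop}\label{prop2}
For all $1\leq\lambda\leq(3N)^d$,
$$
\mu(\lambda)\preceq\lambda^{-2/d}+T^{1/2}N^d\lambda^{-2}.
$$
\end{prop}

\begin{proof}
If $\lambda^2\geq T^{1/2}N^d$, this follows from \eqref{mu1}. Assume that $\lambda^2<T^{1/2}N^d$.

\step{Step 1: a stopping time.} For $0\leq r\leq d$ let $\rho_r=\rho_{\{1,\dots,r\}}$, evaluated at the first $r$ coordinates of $s_n$ and of $x$. Thus $\rho_0=1$, $\rho_d=|u_n(x)|^2$, and $\int\rho_r\,dx_r=\rho_{r-1}$. Define thresholds $\tau_r>0$ by
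$$
\tau_r^2=B\lambda^2N^{2r-2d},\qquad B=T^{-1/2}N^d .
$$
Our assumption says that $\rho_0>\tau_0$. Hence every point of $E_\lambda$ either satisfies $\rho_d>\tau_d$, or satisfies for some $1\leq r\leq d$
\begin{equation}\label{stop}
\rho_{r-1}>\tau_{r-1},\qquad\rho_r\leq\tau_r .
\end{equation}

\step{Step 2: the points with $\rho_d>\tau_d$.} Lemma~\ref{generic} with $J=\emptyset$ shows that $\#\cA_\sigma\preceq1+TN^{2-2d}$ for $\sigma\in G^d$. By \eqref{marg} and $T\leq N^{2d}$, these points have mass at most
$$
\frac{\tau_d^{-2}}{M}\sum_n\int|u_n|^6\,dx\preceq\frac{N^{2d-2}+T}{B\lambda^2}\lesssim T^{1/2}N^d\lambda^{-2}.
$$

\step{Step 3: the points satisfying \eqref{stop}.} This condition involves only the first $r$ coordinates. We can therefore apply \eqref{cond} with $I=\{1,\dots,r\}$ and $j=2$. The mass of these points is
$$
\preceq\frac1M\sum_{\sigma\in G^r}\int_{\T^r}\Big(\rho_r\one_{\rho_{r-1}>\tau_{r-1}}+TN^{2+2d-4r}\lambda^{-4}\rho_r^5\one_{\rho_r\leq\tau_r}\Big).
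$$
In the first term, integrate in $x_r$, sum over $\sigma_r$, and use \eqref{marg}. This gives
$$
\sum_{\sigma\in G^{r-1}}\int_{\T^{r-1}}\rho_{r-1}\one_{\rho_{r-1}>\tau_{r-1}}\preceq M^{r-1}\tau_{r-1}^{-2}\sim N^{2d}B^{-1}\lambda^{-2}.
$$
In the second term, $\rho_r^5\leq\tau_r^2\rho_r^3$, so \eqref{marg} gives the bound
$$
M^{r-1}TN^{2+2d-4r}\lambda^{-4}\tau_r^2\sim TB\lambda^{-2}.
$$
Both expressions equal $T^{1/2}N^d\lambda^{-2}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm2}}
Let $T\sim N^{\vartheta_2}$, and note that $0\leq\vartheta_2\leq\theta$. Put $a=\frac{\theta}{2d-2}\in(0,1)$, so that $\frac p2-1=\frac2d(1-a)+2a$. Combining \eqref{mu0} and Proposition~\ref{prop2},
$$
\lambda^{\frac p2-1}\mu(\lambda)\preceq\lambda^{\theta/d}+T^{1-a}\big(T^{1/2}N^d\big)^a .
$$
Since $\vartheta_2(1-\frac a2)+da=\theta$, this proves \eqref{goal}. \qed

\section{An improvement for $4\leq p<6$}\label{sec4}

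\begin{thm}\label{thm3}
For generic $\beta$ and all $T\geq1$,
\begin{equation}\label{L4}
\|e^{it\Delta_\beta}f\|_{L^4([0,T]\times\T^d)}^4\preceq N^{d-2}+TN^{\gamma_d}.
\end{equation}
Moreover, for $4\leq p<6$, \eqref{main} holds with $\vartheta=\frac{4(d-2)-2\gamma_d(6-p)}{8-p}$.
\end{thm}

At $p=4$, Conjecture~\ref{conj} is \eqref{L4} with $0$ in place of $\gamma_d$.

\subsection{Doubling the Lebesgue exponent}
For functions on $\R$ we use the norms $\|F\|_q=(N^{-2}\int|F|^q)^{1/q}$. For $b\in[1,2]$, let
$$
\nu_b=\frac1N\sum_{k\in\Z}\chi(k/N)\,\delta_{bk^2},\qquad\text{so that}\quad|\widehat{\nu_b}(t)|=\frac{|K(bt,0)|}{N}\lesssim\frac{\omega(bt)}N .
$$

\begin{lem}\label{doubling}
For each fixed $1\leq q<\infty$ and all $F$,
$$
\int_1^2\|F*\nu_b\|_{2q}\,db\preceq\|F\|_q+N^{-1+\frac1{2q}}\|F\|_{2q}.
$$
\end{lem}

\begin{proof}
Let $a_k(y)=|F(y-bk^2)|$ for $0\leq k\leq2N$. Put $a^*=\max_ka_k$ and $P=\sum_{k\neq k'}a_ka_{k'}$. From $(\sum a_k)^2\leq a^*\sum a_k+P$ we get
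$$
|F*\nu_b|\leq\frac2N\sum_ka_k\leq\frac2N\big(a^*+P^{1/2}\big).
$$
Clearly $\|a^*\|_{2q}\lesssim N^{1/2q}\|F\|_{2q}$. For $k\neq k'$, the change of variables $(b,y)\mapsto(y-bk^2,y-bk'^2)$ gives
$$
\int_1^2\int_\R a_k^qa_{k'}^q\,dy\,db\leq\frac{N^4\|F\|_q^{2q}}{|k^2-k'^2|}.
$$
By H\"older's inequality, $(N^{-2}P)^q\lesssim N^{-2}\sum_{k\neq k'}a_k^qa_{k'}^q$. Therefore
$$
\int_1^2\big\|N^{-1}P^{1/2}\big\|_{2q}^{2q}\,db\lesssim\|F\|_q^{2q}\sum_{k\neq k'}\frac1{|k^2-k'^2|}\lesssim(\log N)^2\|F\|_q^{2q},
$$
and the lemma follows from H\"older's inequality in $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmshell}}
Let $l_0$ attain the minimum defining $\gamma_d$, and put
$$
\kappa=d-\gamma_d=\frac{d-l_0}{1+2^{-l_0}}\geq0 .
$$
It suffices to bound the count by $N^{d-\kappa}$, up to $N^\varepsilon$, when $\delta=N^{2-\kappa}$. Smaller $\delta$ then follow by monotonicity, and larger $\delta$ by subdivision.

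Fix a Schwartz function $\phi\geq\one_{[-1,1]}$ with $\widehat\phi$ supported in $[-1,1]$, and let $F(y)=N^\kappa\phi(y/\delta)$. The count is at most
$$
N^{d-\kappa}\,\|F*\nu_{\beta_1}*\dots*\nu_{\beta_d}\|_\infty .
$$
By Markov's inequality and the Borel--Cantelli lemma, it is enough to show that the last norm has expectation $\preceq1$. Note that $|\widehat F|\lesssim N^2$ and $\|F\|_q\lesssim N^{\kappa(1-1/q)}$.

\step{Step 1: low frequencies.} Write $F=F^\flat+F_0$, where $\widehat{F^\flat}(t)=\chi(Nt)\widehat F(t)$. By Lemma~\ref{omega}(i), for every $\beta$,
$$
\|F^\flat*\nu_{\beta_1}*\dots*\nu_{\beta_d}\|_\infty\lesssim N^2\int_{|t|\leq2/N}\min\big(1,(N^2|t|)^{-d/2}\big)\,dt\preceq1 .
$$

\step{Step 2: high frequencies.} Let $F_j=F_0*\nu_{\beta_1}*\dots*\nu_{\beta_j}$ and $A_j(q)=\E\|F_j\|_q$. We claim that for $0\leq j\leq d$ and $0\leq l\leq l_0$,
\begin{equation}\label{induct}
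A_j(2^{l+1})\preceq N^{\Phi_l(\kappa-j+l)},\qquad\Phi_l(z)=\max\Big(\frac z2,\ (1-2^{-l-1})z\Big).
\end{equation}
For $j=0$ this follows from $\|F_0\|_q\lesssim\|F\|_q$. For $l=0$, observe that $\widehat{F_0}$ is supported in $|t|\geq1/N$, where Lemma~\ref{omega}(ii) gives $\E|\widehat{\nu_{\beta_i}}(t)|^2\preceq N^{-1}$. By independence and Plancherel's theorem, $A_j(2)\preceq N^{(\kappa-j)/2}$, as claimed.

For $j,l\geq1$, apply Lemma~\ref{doubling} to $F_{j-1}$, which does not depend on $\beta_j$, and average over the other parameters. With $z=\kappa-j+l$, induction on $j$ gives
$$
A_j(2^{l+1})\preceq A_{j-1}(2^l)+N^{-(1-2^{-l-1})}A_{j-1}(2^{l+1})\preceq N^{\Phi_{l-1}(z)}+N^{\Phi_l(z+1)-(1-2^{-l-1})}.
$$
Since $\Phi_{l-1}\leq\Phi_l$ and the slopes of $\Phi_l$ are at most $1-2^{-l-1}$, this proves \eqref{induct}.

\step{Step 3: conclusion.} Let $q=2^{l_0+1}$. Our choice of $\kappa$ gives $\kappa-d+l_0=-\kappa2^{-l_0}\leq0$, so \eqref{induct} reads $A_d(q)\preceq N^{-\kappa/q}$. Since $\widehat{F_d}$ is supported in $|t|\leq1/\delta$, Bernstein's inequality gives
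$$
\|F_d\|_\infty\lesssim(N^2/\delta)^{1/q}\|F_d\|_q=N^{\kappa/q}\|F_d\|_q .
$$
Hence $\E\|F_d\|_\infty\preceq1$. \qed

\subsection{Proof of Theorem~\ref{thm3}}
Since $Q(k)+Q(z-k)=\frac12(Q(z)+Q(2k-z))$, Plancherel's theorem in $x$ bounds the left side of \eqref{L4} by
$$
\sum_{z\in\Z^d}\int_\R\phi(t/T)\Big|\sum_k\widehat f(k)\widehat f(z-k)\,e\big(-\tfrac t2Q(2k-z)\big)\Big|^2dt .
$$
Expand the square. Only pairs with $|Q(2k-z)-Q(2k'-z)|\leq2/T$ contribute, and the vectors $2k-z$ lie in $[-2N,2N]^d$. By Schur's test and Theorem~\ref{thmshell}, the expression is
$$
\preceq T\big(T^{-1}N^{d-2}+N^{\gamma_d}\big)\sum_{z,k}|\widehat f(k)\widehat f(z-k)|^2=N^{d-2}+TN^{\gamma_d}.
$$
This is \eqref{L4}.

Now let $4\leq p<6$. We may assume $\vartheta_3\geq0$, since otherwise \eqref{main} follows from the unit time estimate. The function $\vartheta_3$ increases with $p$ and equals $d-2-\gamma_d$ at $p=4$. It also satisfies $\vartheta_3\leq\frac{4(d-2)}{8-p}\leq\theta$. Take $T\sim N^{\vartheta_3}$. Then $N^{d-2}\lesssim TN^{\gamma_d}$, so \eqref{L4} and Lemma~\ref{discrete} give $\mu(\lambda)\preceq TN^{\gamma_d}\lambda^{-1}$. Together with Proposition~\ref{prop2}, this yields
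$$
\lambda^{\frac p2-1}\mu(\lambda)\preceq\lambda^{\theta/d}+\big(TN^{\gamma_d}\big)^{3-\frac p2}\big(T^{1/2}N^d\big)^{\frac p2-2}.
$$
The exponent of $N$ in the last term is
$$
\frac{8-p}{4}\,\vartheta_3+\frac{6-p}{2}\,\gamma_d+d\Big(\frac p2-2\Big)=\theta ,
$$
which proves \eqref{goal}. \qed

\end{document}
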